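\documentclass[10pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Symmetry of fractional nodal solutions]{Symmetry and uniqueness of least energy nodal solutions for the fractional Laplacian on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem
\[
\Ds u=|u|^{p-2}u \ \text{ in } (-1,1),\qquad u=0 \ \text{ in } \R\setminus(-1,1),
\]
with $p>2$ subcritical. For $1/4\le s<1$ and every such $p$, we prove that the least energy nodal solution is odd, unique up to its sign, and nondegenerate. For $0<s<1/4$, the same holds if $p\le\frac{2-2s}{1-2s}$ or $p\ge3$. For all $s$ and $p$, the odd solutions of least energy form, up to sign, a single curve of nondegenerate solutions with Morse index two. Earlier results of this kind for fractional operators required $p$ to be close to $2$.
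\end{abstract}

\maketitle

\section{Introduction}

A basic question about a variational problem is whether its low energy solutions inherit its symmetries. For the Lane--Emden problem
\[
-\Delta u=|u|^{p-2}u \ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a ball, least energy nodal solutions are foliated Schwarz symmetric \cite{BWW}. Whether they are odd is more delicate, since the positive part must be compared with the negative part. Oddness was obtained for $p$ near $2$ in \cite{BBGV,GT}, and large exponents in the disc are studied in \cite{CLZ}. It can fail for the closely related Brezis--Nirenberg problem \cite{BN}. In one dimension, it follows at once from the first integral of the equation.

This paper deals with the non-local problem
\begin{equation}\label{P}
\begin{cases}
\Ds u=|u|^{p-2}u,&\text{in } I:=(-1,1),\\
u=0,&\text{in }\R\setminus I,
\end{cases}
\end{equation}
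for which ODE methods are not available. Here $0<s<1$ and $2<p<2^*_s$, where $2_s^*:=2/(1-2s)$ if $s<1/2$ and $2^*_s:=\infty$ otherwise. The operator is the integral fractional Laplacian,
\[
\Ds u(x)=\mathrm{P.V.}\int_\R\bigl(u(x)-u(y)\bigr)k(x-y)\dd y,\qquad k(x):=c_s|x|^{-1-2s},
\]
normalized to have symbol $|\xi|^{2s}$. We work in $H:=\{u\in H^s(\R):u=0\text{ outside } I\}$ with
\[
\langle u,v\rangle:=\frac12\iint_{\R^2}\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)k(x-y)\dd x\dd y .
\]
Solutions are the critical points of $\E(u):=\frac12\|u\|^2-\frac1p|u|_p^p$. A \emph{least energy nodal solution} minimizes $\E$ among sign-changing solutions. An \emph{odd ground state} minimizes $\E$ among nontrivial odd solutions. A solution $u$ is \emph{nondegenerate} if $w=0$ is the only solution of
\begin{equation}\label{lin}
\Ds w=(p-1)|u|^{p-2}w\ \text{ in } I,\qquad w\in H.
\end{equation}

Grumiau, Squassina and Troestler \cite{GST} considered such problems in bounded domains. When the second eigenvalue is simple and $p$ is close to $2$, they proved that least energy nodal solutions are unique up to sign and have the symmetries of the second eigenfunction. Their computations for \eqref{P}, with $p=4$ and $s\in\{0.3,0.4,0.7,0.9\}$, suggest that oddness persists far from $p=2$. Since then, uniqueness theorems for whole ranges of exponents have been found for \emph{positive} solutions; see \cite{DP,FW1,FW2,JZZ}, following \cite{FL,FLS}. For least energy nodal solutions, Bobkov and Kolonitskii \cite{BK} showed that the supports of both parts reach the boundary of a Steiner symmetric domain. We know of no result, in any domain, that gives their oddness or uniqueness for a fixed $s<1$ outside a perturbative regime.

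To state our results, set
\[
p_s:=\frac{2-2s}{1-2s}\ \text{ if } s<\frac12,\qquad p_s:=\infty\ \text{ if } s\ge\frac12 .
\]

\begin{Thm}\label{main}
Let $0<s<1$ and $2<p<2^*_s$, and assume that $p\le p_s$ or $p\ge3$. Then the least energy nodal solution of \eqref{P} is unique up to its sign. It is odd, vanishes in $I$ only at the origin, is nondegenerate and has Morse index two.
\end{Thm}

Since $p_s\ge3$ exactly when $s\ge1/4$, we obtain the following statement. It covers all the one-dimensional nodal solutions computed in \cite{GST}.

\begin{Cor}
If $1/4\le s<1$, the conclusions of Theorem~\ref{main} hold for every $p\in(2,2^*_s)$.
\end{Cor}

We have not been able to prove oddness when $s<1/4$ and $p_s<p<\min\{3,2^*_s\}$, and our methods do not reach balls of higher dimension. The next theorem holds for all parameters. In particular, if symmetry is lost in the remaining window, it is not lost through a bifurcation from the odd ground states.

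\begin{Thm}\label{branch}
Let $0<s<1$ and $2<p<2^*_s$.
\begin{enumerate}
\item[(i)] Every least energy nodal solution has exactly one zero in $I$.
\item[(ii)] There is exactly one odd ground state $u_p$ that is positive on $(0,1)$, and the only other odd ground state is $-u_p$. The map $p\mapsto u_p$ is continuous. Each $u_p$ is nondegenerate and has Morse index two in the whole space $H$.
\item[(iii)] If $p\le p_s$, then $u_p$ is the only odd solution that is positive on $(0,1)$.
\end{enumerate}
\end{Thm}

Oddness is proved in two different ways.

For $p\le p_s$ (Section~\ref{s:transport}), we move $|u|^{p-2}u$ by monotone transport and show that an odd solution minimizes the dual energy at fixed masses. The self-attraction of each part is estimated by Jensen's inequality, an idea taken from work on Keller--Segel models \cite{CCH,CHMV}. Rescaling a solution to the mass of another is also used in \cite{JZZ}. What we add is that the repulsion between the two parts and the effect of the exterior condition can be bounded below by a single positive pressure term, even for non-symmetric competitors.

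For $p\ge3$ (Section~\ref{s:nodal}), we count the nodal domains of the extension of the even part of $u$. This places most of $\int|u|^p$ on one side of the origin, by a Pohozaev identity for the vector field $x^2\partial_x$. Minimality forces the opposite inequality. Counting nodal domains of extensions goes back to \cite{BaK,FL}. Its combination with a Hopf lemma at the endpoint is due to Fall and Weth \cite{FW1,FW2}; see also \cite{DP}. The use of the convexity of $|t|^{p-2}$ comes from Pacella and Weth \cite{PW}.

Throughout, $|\cdot|_p$ is the $L^p$ norm, $f(t):=|t|^{p-2}t$, $u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$ and $\delta(x):=1-|x|$. A star denotes the reflection $x\mapsto-x$ of a function or a set.

\section{Formulation, least energy nodal solutions and odd ground states}\label{s:form}

\subsection{The variational setting}
The nodal Nehari set is
\[
\M:=\{u\in H: u^\pm\ne0,\ \E'(u)[u^\pm]=0\}.
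\]
Note that $\langle v^+,v^-\rangle>0$ whenever $v$ changes sign. We use the following facts from \cite[Section~2]{GST}; see also \cite{BK}. Their proofs rest on the compact embedding $H\hookrightarrow L^p$ and do not depend on the dimension.
\begin{itemize}
\item If $v\in H$ changes sign, there is exactly one pair $(t^+,t^-)\in(0,\infty)^2$ with $t^+v^++t^-v^-\in\M$. It is the unique maximum point of $\E(t^+v^++t^-v^-)$.
\item Least energy nodal solutions exist, and they are the minimizers of $\E$ on $\M$.
\end{itemize}
We write $c:=\min_\M\E$. The Morse index of a solution $u$ is the index of the form
\[
Q_u(v):=\|v\|^2-\int_If'(u)v^2 .
\]
The following fact is well known in the local case \cite{BW}.

\begin{Lem}\label{index}
A least energy nodal solution $u$ has Morse index two.
\end{Lem}

\begin{proof}
The form $Q_u$ is negative definite on the span of $u^+$ and $u^-$, because
\[
Q_u(au^++bu^-)=-(p-2)\bigl(a^2|u^+|_p^p+b^2|u^-|_p^p\bigr)-(a-b)^2\langle u^+,u^-\rangle .
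\]
Suppose that the index exceeds two. Then $Q_u$ is negative definite on a three-dimensional space spanned by $u^+,u^-$ and some $\phi$, and $u$ is a strict local maximum of $\E$ on this space. For $t\in[\frac12,2]^2$, put $h(t):=t^+u^++t^-u^-+\chi(t)\phi$, where $\chi$ is continuous and $\chi(1,1)>0$. If $\chi$ is small and supported close to $(1,1)$, every $h(t)$ changes sign and $\E(h(t))<c$. The continuous function $\E'(h(t))[h(t)^\pm]$ is positive when $t^\pm=\frac12$ and negative when $t^\pm=2$. By the Poincar\'e--Miranda theorem, some $h(t)$ lies in $\M$, a contradiction.
\end{proof}

For $b\in\R$, the polarization $v_b$ of $v$ equals $\max\{v(x),v(2b-x)\}$ for $x>b$ and $\min\{v(x),v(2b-x)\}$ for $x<b$. Let $d(x):=v(x)-v(2b-x)$. Splitting $v$ into its even and odd parts about $b$ gives
\begin{equation}\label{pol}
\|v\|^2-\|v_b\|^2=2\iint_{(b,\infty)^2}d^+(x)\,|d^-(y)|\,\bigl(k(x-y)-k(x+y-2b)\bigr)\dd x\dd y .
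\end{equation}
Thus $\|v_b\|\le\|v\|$, with equality only if $d$ does not change sign on $(b,\infty)$.

\subsection{Regularity and the Green function}
Solutions of \eqref{P} are bounded, by the usual subcritical bootstrap. So are solutions $w\in H$ of $\Ds w=Vw$ with $V\in L^\infty$. If $v\in H$ and $\Ds v=g\in L^\infty(I)$, then $v\in C^s(\R)$ and $\psi_v:=v/\delta^s\in C(\overline I)$, with norms bounded by $C|g|_\infty$ \cite{RS}. Solutions of \eqref{P} belong to $C^1(I)$ and satisfy $|u'|\le C\delta^{s-1}$ \cite{FJ}. Moreover, $v(x)=\int_IG(x,y)g(y)\dd y$, where
\begin{equation}\label{green}
G(x,y)=\kappa\int_0^{(1-x^2)(1-y^2)}\frac{\tau^{s-1}\dd\tau}{\sqrt{\tau+(x-y)^2}}
\end{equation}
and $\kappa=\kappa(s)>0$; see \cite{Bu}. As $G(x,y)>G(x,-y)$ for $x,y\in(0,1)$, we have:
\begin{equation}\label{mp}
\text{if $g\not\equiv0$ is odd and $g\ge0$ on $(0,1)$, then $v>0$ on $(0,1)$.}
\end{equation}

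\subsection{Odd ground states}
The quotient $\|v\|^2/|v|_p^2$ attains its minimum over odd $v\in H\setminus\{0\}$. The odd ground states are the minimizers normalized by $\|v\|^2=|v|_p^p$. By \eqref{pol} with $b=0$ and by \eqref{mp}, they have a strict sign on $(0,1)$. The second variation of the quotient gives $Q_u(\phi)\ge0$ for every odd $\phi$ with $\int f(u)\phi=0$. Since $Q_u(u)<0$,
\begin{equation}\label{oddindex}
\text{for an odd ground state $u$, the form $Q_u$ has index one on odd functions.}
\end{equation}
A least energy nodal solution that is odd is clearly an odd ground state.

\subsection{The extension}
A capital letter denotes the Caffarelli--Silvestre extension \cite{CS},
\[
W(x,t):=\int_\R P(x-y,t)w(y)\dd y,\qquad P(x,t):=C_s\,t^{2s}(x^2+t^2)^{-\frac{1+2s}2}.
\]
It is real analytic and solves $\operatorname{div}(t^{1-2s}\nabla W)=0$ for $t>0$. It is continuous up to $t=0$ if $w\in H$ is continuous. Let $\D(Z):=d_s\iint_{t>0}t^{1-2s}|\nabla Z|^2$, with the usual constant $d_s$. If $\D(Z)<\infty$ and $Z$ has trace $z\in H$, then $\D(W,Z)=\langle w,z\rangle$. Also $\|z\|^2\le\D(Z)$, with equality only if $Z$ is the extension of $z$.

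Suppose that $\Ds w=Vw$ in $I$, with $V\in L^\infty$. The \emph{nodal domains} of $W$ are the components of $\{W\ne0\}$ in $\R\times[0,\infty)$. If $O$ is a union of nodal domains, $W1_O$ is an admissible test function (see \cite{FL,FW2}), so
\begin{equation}\label{nodalid}
\D(W1_O)=\int_{\{x\,:\,(x,0)\in O\}}Vw^2\dd x .
\end{equation}
In particular, every nodal domain meets $I\times\{0\}$.

When $w$ is even or odd, we call \emph{cells} the components of $\{W\neq0\}$ in the quadrant $[0,\infty)^2$. If a cell $O$ does not meet the axis $\{x=0\}$, then $O$ and $O^*$ are nodal domains. Otherwise $O\cup O^*$ is one.

\section{A priori properties}

\subsection{Pohozaev identities}
Set $\gamma:=\Gamma(1+s)^2$ and $\theta:=\frac2p-1+2s$. Subcriticality means that $\theta>0$. We also define
\[
\cR(u,v):=\int_0^1\!\!\int_0^1u(x)v(y)\,|k'(x+y)|\dd x\dd y .
\]

\begin{Prop}\label{poho}
Let $u\ne0$ solve \eqref{P} and let $w$ solve \eqref{lin}.
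\begin{enumerate}
\item[(i)] $2\gamma\,\psi_u(\pm1)^2=\theta|u|_p^p$ and $\int_Ix|u|^p=0$.
\item[(ii)] $\psi_w(\pm1)=0$ and $\int_Ixf(u)w=0$.
\item[(iii)] If $u$ is odd, then $\gamma\,\psi_u(1)^2=2\cR(u,u)$. If $w$ is odd as well, then $\cR(u,w)=0$.
\item[(iv)] If $u$ is odd and positive on $(0,1)$, and $w$ is even, then
\[
(p-2)\int_0^1f(u)w+2\int_0^1\!\!\int_0^1u(x)w(y)k(x+y)\dd x\dd y=0 .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Write $[v]:=v(x)-v(y)$. For a Lipschitz function $X$ on $\R$, let
\[
B_X(u,v):=\frac12\iint_{\R^2}[u][v]\Bigl(X'(x)+X'(y)-(1+2s)\frac{[X]}{x-y}\Bigr)k(x-y)\dd x\dd y .
\]
Djitte, Fall and Weth \cite[Theorem~1.3]{DFW}, extending \cite{RS2}, proved that
\[
\int_IX\bigl(u'\Ds v+v'\Ds u\bigr)=-\gamma\,X\psi_u\psi_v\Big|_{-1}^1-B_X(u,v)
\]
for all $u,v\in H$ such that $\Ds u$ and $\Ds v$ are bounded and locally Lipschitz in $I$. For our solution $u$ and $g:=\Ds v$, an integration by parts gives
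\[
\gamma\,X\psi_u\psi_v\Big|_{-1}^1=\int_I\Bigl(X'f(u)v+Xu'\bigl(f'(u)v-g\bigr)\Bigr)-B_X(u,v).
\]
Since $u'\in L^1$, this extends to every $g\in C(\overline I)$ by uniform approximation. Taking $v=u$ and $v=w$, we obtain
\begin{equation}\label{PX}
\gamma X\psi_u^2\Big|_{-1}^1=\frac2p\int_IX'|u|^p-B_X(u,u),\qquad
\gamma X\psi_u\psi_w\Big|_{-1}^1=\int_IX'f(u)w-B_X(u,w).
\end{equation}

For $X=1$ we have $B_X=0$, and for $X=x$ we have $B_X=(1-2s)\langle\cdot,\cdot\rangle$. For $X=\min\{x^2,1\}$, we claim that
\begin{equation}\label{conf}
B_X(u,v)=(1-2s)\bigl(\langle u,xv\rangle+\langle v,xu\rangle\bigr).
\end{equation}
By bilinearity and density, it suffices to take $u=v\in C_c^\infty(I)$. Let $k_\pm:=k(1\pm x)$ and $n(x):=\int_{\R\setminus I}k(x-y)\dd y$, so that $2sn=(1-x)k_-+(1+x)k_+$. Integrating over $y\notin I$ gives
\[
B_X(v,v)=\frac{1-2s}2\iint_{I^2}(x+y)[v]^2k+\int_Iv^2\bigl(2xn-(1-x^2)(k_--k_+)\bigr).
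\]
On the other hand, the identity $2[v][xv]=(x+y)[v]^2+(x-y)[v^2]$ gives
\[
2(1-2s)\langle v,xv\rangle=\frac{1-2s}2\iint_{I^2}(x+y)[v]^2k+\int_Iv^2\bigl((1+x)^2k_+-(1-x)^2k_-+2(1-2s)xn\bigr).
\]
The two coefficients of $v^2$ agree, which proves \eqref{conf}.

(i) In the first identity of \eqref{PX}, $X=1$ gives $\psi_u(1)^2=\psi_u(-1)^2$, and $X=x$ gives their common value. Then $X=\min\{x^2,1\}$ gives $2\theta\int x|u|^p=0$.

(ii) We have $\int f(u)w=\langle u,w\rangle=(p-1)\int f(u)w$, so these quantities vanish. In the second identity of \eqref{PX}, $X=1$ and $X=x$ now give $\psi_u\psi_w(\pm1)=0$. Hence $\psi_w(\pm1)=0$ by (i). The third choice of $X$ gives $p\theta\int xf(u)w=0$.

(iii) Let $X_\eps:=\max\{-1,\min\{1,x/\eps\}\}$, and let $v=u$ or $v=w$. Note that
\begin{equation}\label{Xeps}
|[X_\eps]|\le\frac{2|x-y|}{\max\{|x|,|y|\}}.
\end{equation}
Near the origin, $|[u][v]|k\le C|x-y|^{-s}$. Hence $|[u][v]|k/\max\{|x|,|y|\}$ is integrable on $\R^2$, and $x\mapsto\int[u][v]k\dd y$ is continuous at $0$. As $\eps\to0$, it follows that
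\begin{align*}
B_{X_\eps}(u,v)\to{}&4\int_0^1uvk-2\iint_{(0,\infty)^2}\bigl(u(x)+u(y)\bigr)\bigl(v(x)+v(y)\bigr)|k'(x+y)|\dd x\dd y\\
&=-4\cR(u,v).
\end{align*}
Since $u(0)=0$, the integrals containing $X_\eps'$ in \eqref{PX} tend to zero. Thus $\gamma\psi_u(1)\psi_v(1)=2\cR(u,v)$, and we conclude by (ii).

(iv) Test \eqref{P} with $wX_\eps$. By \eqref{Xeps} and dominated convergence,
\[
2\int_0^1f(u)w=\iint_{(0,\infty)^2}\Bigl([u][w]k(x-y)+\bigl(u(x)+u(y)\bigr)\bigl(w(x)+w(y)\bigr)k(x+y)\Bigr).
\]
Testing \eqref{lin} with $|u|$ gives
\[
2(p-1)\int_0^1f(u)w=\iint_{(0,\infty)^2}[u][w]\bigl(k(x-y)+k(x+y)\bigr).
\]
Subtracting these two identities proves (iv).
\end{proof}

\subsection{The number of zeros}
The next proposition contains Theorem~\ref{branch}(i). As in \cite{BBDG,BK}, we polarize about points other than the centre.

\begin{Prop}\label{onezero}
Let $u$ be a least energy nodal solution. After replacing $u$ by $-u$ if necessary, there is $z\in I$ such that
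\begin{equation}\label{shape}
u<0\text{ on }(-1,z),\qquad u>0\text{ on }(z,1),\qquad u>u^*\text{ on }(0,1).
\end{equation}
\end{Prop}

\begin{proof}
Suppose first that $u_b\in H$ for some $b$. Choose $t^\pm>0$ with $t^+u_b^++t^-u_b^-\in\M$. This function is the polarization of $v:=t^+u^++t^-u^-$, so $c\le\E(v_b)\le\E(v)\le c$. By \eqref{pol}, $u(x)-u(2b-x)$ does not change sign on $(b,\infty)$.

By Proposition~\ref{poho}(i), $u$ has a strict sign near each endpoint. We may assume that $u>0$ near $1$. Let $\beta\in I$ be minimal such that $u\ge0$ on $(\beta,1)$. If $\beta-1\le2b<0$, then $u_b\in H$, and $u(x)-u(2b-x)=u(x)>0$ for $x<1$ close to $1$. Including $b=0$ by continuity, we get
\begin{equation}\label{mono}
u(x)\le u(y)\quad\text{whenever } x<y\text{ and }\beta-1\le x+y\le0 .
\end{equation}
In particular, $u\ge u^*$ on $(0,1)$.

If $u$ were positive near $-1$, the same would apply to $u^*$, so $u$ would be even. Then \eqref{mono} would give $u(x)\le u(x+h)$ for all small $h>0$ and $x<-h/2$. This forces $u\ge0$, which is false. Hence $u<0$ near $-1$, and \eqref{mp} applied to $u-u^*$ gives $u>u^*$ on $(0,1)$.

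Let $\alpha\in I$ be maximal such that $u\le0$ on $(-1,\alpha)$. Applying the above to $-u^*$ extends \eqref{mono} to the range $\beta-1\le x+y\le\alpha+1$, whose interior contains $\alpha+\beta$. If $\alpha<\beta$, we could choose $x$ near $\alpha$ and $y$ near $\beta$ with $u(x)>0>u(y)$, a contradiction. If $\beta<\alpha$, then $u=0$ on $(\beta,\alpha)$. On that interval, $0=\Ds u(x)=-\int k(x-y)u(y)\dd y$ would be strictly decreasing, which is absurd. So $\alpha=\beta=:z$.

Finally, if $u(y)=0$ for some $y\in(z,1)$, the extended form of \eqref{mono} gives $u(x)\le0$ for $z<x<\min\{y,z+1-y\}$. This contradicts the maximality of $\alpha$. The interval $(-1,z)$ is treated in the same way.
\end{proof}

\subsection{Behaviour at the endpoint}

\begin{Lem}\label{endpoint}
Let $w\in H$ solve $\Ds w=Vw$ in $I$, with $V\in L^\infty$. If $\psi_w(1)=0$, then $w(y)k(1-y)$ is integrable on $I$ and $\int_Iw(y)k(1-y)\dd y=0$.
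\end{Lem}

\begin{proof}
Fix $0<\sigma<\min\{s,1-s\}$. Put $g:=Vw$, $d:=1-x<1/2$ and $\eta:=1-y$, so that $|g(y)|\le C\eta^\sigma$. Let
\[
\widetilde G(x,y):=\frac\kappa s\,\frac{(1-x^2)^s(1-y^2)^s}{\eta}.
\]
If $\eta\ge2d$, the reciprocal of the square root in \eqref{green} equals $\eta^{-1}(1+O(d/\eta))$. Hence $|G-\widetilde G|\le Cd^{1+s}\eta^{s-2}$ there. By scaling, $\int_{\eta<2d}(G+\widetilde G)\dd y\le Cd^{2s}$. Therefore
\[
w(x)=\int_I\widetilde G(x,y)g(y)\dd y+O(d^{2s+\sigma})=C_0(1-x^2)^s+O(d^{2s+\sigma}).
\]
As $\psi_w(1)=0$, we have $C_0=0$. This proves the integrability.

Now test the equation with $\phi_\eps(x):=\eps^{-1}\phi((1-x)/\eps)$, where $\phi\in C_c^\infty(1,2)$ and $\int\phi=1$. Then $\int g\phi_\eps\to0$. Moreover, $|\Ds\phi_\eps(y)|\le Ck(1-y)$ and $\Ds\phi_\eps(y)\to-k(1-y)$ for $y\in I$. Dominated convergence concludes the proof.
\end{proof}

\begin{Prop}\label{key}
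Let $w\neq0$ be as in Lemma~\ref{endpoint}. Assume that $w$ is even or odd and that $W$ has at most two cells. After replacing $w$ by $-w$ if necessary, there is $a\in(0,1)$ such that
\begin{equation}\label{pattern}
w\le0\text{ on }(0,a),\qquad w\ge0\text{ on }(a,1).
\end{equation}
Moreover, for every positive nonincreasing function $\rho$ on $(0,1)$ with $w\rho\in L^1(0,1)$,
\begin{equation}\label{moment}
\int_0^1w\rho<0 .
\end{equation}
\end{Prop}

\begin{proof}
By Lemma~\ref{endpoint}, $\int_0^1w\omega=0$, where $\omega(y):=k(1-y)\pm k(1+y)$ according to the parity of $w$. In both cases $\omega$ is positive and strictly increasing on $(0,1)$. So $w$ takes both signs on $(0,1)$, and there are exactly one positive and one negative cell.

We claim that both cells accumulate at $(1,0)$. Otherwise $W\ge0$, say, near this point. By the strong maximum principle, $W>0$ on $[1-r,1+r]\times(0,r]$ for some $r>0$. Let $\lambda:=\pi/(2r)$ and let $I_s$ be the modified Bessel function. The function $\cos(\lambda(x-1))\,t^sI_s(\lambda t)$ solves the extension equation and vanishes on the bottom and lateral sides of this rectangle. A small multiple of it therefore lies below $W$, and $\liminf_{t\to0}t^{-2s}W(1,t)>0$. But Lemma~\ref{endpoint} and dominated convergence give $t^{-2s}W(1,t)\to0$. This proves the claim.

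Suppose that $w$ has strictly alternating signs at points $0<x_1<x_2<x_3<1$. Join $(x_1,0)$ to $(x_3,0)$ by a path in their cell. This path misses a small half-disc centred at $(1,0)$. Join $(x_2,0)$ to a point of that half-disc within the other cell, and continue along a segment to $(1,0)$. We obtain two disjoint paths in the closed half-plane with interlaced endpoints on its boundary, which is impossible. This proves \eqref{pattern}.

Finally, $\rho-\frac{\rho(a)}{\omega(a)}\omega$ is positive on $(0,a)$ and negative on $(a,1)$. Integrating it against $w$ gives \eqref{moment}.
\end{proof}

\section{Symmetry and uniqueness via mass transport}\label{s:transport}

In this section, $u_0$ is any odd solution of \eqref{P} that is positive on $(0,1)$, and $g_0:=f(u_0)$. With $p':=p/(p-1)$, the dual energy is
\[
S(g):=\frac1{p'}\int_I|g|^{p'}-\frac12\iint_{I^2}G(x,y)g(x)g(y)\dd x\dd y .
\]
Since $\iint Ggg\ge2\int gv-\|v\|^2$ for all $v\in H$, we have
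\begin{equation}\label{dual}
S(f(v))\le\E(v)\quad\text{for all bounded } v\in H,\qquad S(g_0)=\E(u_0).
\end{equation}

\subsection{A decomposition of the Green function}
Define the even function
\[
\Phi(x):=\kappa\int_0^\infty\tau^{s-1}\Bigl(\frac1{\sqrt{\tau+x^2}}-\frac1{\sqrt{\tau+1}}\Bigr)\dd\tau .
\]
For $x>0$, we have $\Phi'(x)=-Cx^{2s-2}$ with $C>0$. So $\Phi$ is locally integrable, and it is strictly convex on $(0,\infty)$.

\begin{Lem}\label{decomp}
There is a bounded, smooth, odd function $\Psi$ on $I$, increasing and convex on $(0,1)$, such that $u_0=\Phi*g_0-\Psi$ in $I$. Moreover, for every bounded $g$ with $\int_Ig=0$,
\begin{equation}\label{lower}
S(g)\ge\frac1{p'}\int_I|g|^{p'}-\frac12\iint_{I^2}\Phi(x-y)g(x)g(y)+\int_Ig\Psi-\frac12\int_Ig_0\Psi ,
\end{equation}
with equality for $g=g_0$.
\end{Lem}

\begin{proof}
For $r\ge1$, let $G_r$ be given by \eqref{green} with the upper limit replaced by $A_r:=(r^2-x^2)(r^2-y^2)/r^2$. Then $G_1=G$. Since $A_r+(x-y)^2=(r-xy/r)^2$, we find
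\[
\partial_rG_r(x,y)=2\kappa\,r^{-2s}(r^2+xy)\,h_r(x)h_r(y),\qquad h_r(x):=(r^2-x^2)^{s-1}.
\]
Also $r^2-2\le A_r\le r^2$. Hence, uniformly on $I^2$,
\[
G_r(x,y)-\Phi(x-y)-\kappa\int_0^{r^2}\frac{\tau^{s-1}\dd\tau}{\sqrt{\tau+1}}\longrightarrow0\qquad\text{as } r\to\infty .
\]
The last integral does not depend on $x$ or $y$. For $g$ of mean zero, it follows that
\begin{equation}\label{squares}
\iint Ggg=\iint\Phi(x-y)g(x)g(y)-2\kappa\int_1^\infty r^{-2s}\Bigl(r^2\Bigl(\int_Ih_rg\Bigr)^2+\Bigl(\int_Ixh_rg\Bigr)^2\Bigr)\dd r .
\end{equation}
In the same way, $u_0=\Phi*g_0-\Psi$ with
\[
\Psi(x):=2\kappa\int_1^\infty r^{-2s}m(r)\,xh_r(x)\dd r,\qquad m(r):=\int_Iyh_r(y)g_0(y)\dd y .
\]
We have $0<m(r)\le Cr^{2s-2}$, and $xh_r(x)$ is an odd power series with nonnegative coefficients. This gives the stated properties of $\Psi$. To get \eqref{lower}, drop the first square in \eqref{squares} and bound the second from below by $2m(r)\int xh_rg-m(r)^2$. Nothing is lost when $g=g_0$.
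\end{proof}

\subsection{Balance of forces}
For $x\in(0,1)$ and $a\in[0,1]$, set
\begin{gather*}
\Theta(x):=\Psi(x)+\int_0^1\Phi(x+y)g_0(y)\dd y,\qquad
\Pi(a):=\int_a^1g_0\Theta',\\
A(a):=\iint_{0<x<a<y<1}g_0(x)g_0(y)|\Phi'(y-x)|\dd x\dd y .
\end{gather*}
The function $\Theta$ is strictly convex. It is a sum of two bounded monotone functions, so $\Theta'\in L^1(0,1)$. One may think of $A$ as the attraction across the point $a$, and of $\Pi$ as the pressure exerted by the negative part and by the exterior.

\begin{Lem}\label{balance}
On $(0,1)$, we have $\frac1pu_0^p=A+\Pi$ and $\Pi>0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{decomp}, $u_0=\Phi*g_0^+-\Theta$ on $(0,1)$. Hence, for $a\in[0,1]$,
\[
\frac1pu_0(a)^p=-\int_a^1g_0u_0'=-\int_a^1g_0\,(\Phi*g_0^+)'+\Pi(a).
\]
Let $\Phi_\eps(x):=\Phi(\sqrt{x^2+\eps^2})$. As $\Phi_\eps'$ is odd,
\[
-\int_a^1g_0\,(\Phi_\eps*g_0^+)'=\iint_{0<x<a<y<1}g_0(x)g_0(y)|\Phi_\eps'(y-x)|\dd x\dd y .
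\]
We may let $\eps\to0$, since $g_0^+\in W^{1,1}(\R)$, $\Phi_\eps\to\Phi$ in $L^1_{\rm loc}$ and $|\Phi'_\eps|\le|\Phi'|$. This proves the identity. Taking $a=0$ gives $\Pi(0)=0=\Pi(1)$. As $\Theta'$ is strictly increasing, $\Pi'=-g_0\Theta'$ is first positive and then negative. So $\Pi>0$ on $(0,1)$.
\end{proof}

\subsection{Minimality of the odd solution}

\begin{Prop}\label{calib}
Assume $p\le p_s$. Let $g\in C(\overline I)$ be negative on $(-1,z)$ and positive on $(z,1)$, for some $z\in I$, with $\int g^+=\int|g^-|=\int g_0^+$. Then $S(g)\ge S(g_0)$, with equality only if $g=g_0$.
\end{Prop}

\begin{proof}
Let $T_1:(0,1)\to(z,1)$ and $T_2:(0,1)\to(-z,1)$ be the increasing $C^1$ bijections determined by
\[
g(T_1)\,T_1'=g_0,\qquad -g(-T_2)\,T_2'=g_0 .
\]
Note that $T_1(x)+T_2(y)>0$ for all $x,y$. Put $\mu:=-1/(p-1)$. From now on, all variables range over $(0,1)$. Apart from its last term, the right-hand side of \eqref{lower} equals
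\begin{multline}\label{lagr}
\sum_{i=1,2}\Bigl(\frac1{p'}\int u_0^p\,(T_i')^\mu-\iint_{x<y}g_0(x)g_0(y)\,\Phi\bigl(T_i(y)-T_i(x)\bigr)\Bigr)\\
+\iint g_0(x)g_0(y)\,\Phi\bigl(T_1(x)+T_2(y)\bigr)+\int g_0\bigl(\Psi(T_1)+\Psi(T_2)\bigr).
\end{multline}
We compare each term with its value at $T_1=T_2=\mathrm{id}$. To this end, let
\[
\varphi_\nu(\ell):=\int_1^\ell\tau^{\nu-1}\dd\tau\qquad(\ell>0).
\]
For $\ell\ne1$, this is strictly increasing in $\nu$. The assumption $p\le p_s$ says that $\mu\le2s-1$. Therefore
\begin{equation}\label{order}
\varphi_\mu\le\varphi_{2s-1}\le\varphi_1 .
\end{equation}
The functions $u_0^p\varphi_\mu(T_i')$ and $\varphi_1(T_i')=T_i'-1$ are integrable. By Lemma~\ref{balance}, all the integrals below therefore converge absolutely.

The first term of \eqref{lagr} changes by exactly
\[
-\frac1p\int u_0^p\,\varphi_\mu(T_i')=-\int(A+\Pi)\,\varphi_\mu(T_i').
\]

For the second term, note that $\Phi(r\ell)=\Phi(r)-r|\Phi'(r)|\varphi_{2s-1}(\ell)$ for $r,\ell>0$. For $x<y$, Jensen's inequality gives
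\[
\Phi\bigl(T_i(y)-T_i(x)\bigr)\le\Phi(y-x)-|\Phi'(y-x)|\int_x^y\varphi_{2s-1}(T_i'(a))\dd a .
\]
By Fubini's theorem, this term changes by at least $\int A\,\varphi_{2s-1}(T_i')$.

We turn to the second line of \eqref{lagr}. By convexity,
\[
\Phi\bigl(T_1(x)+T_2(y)\bigr)\ge\Phi(x+y)+\Phi'(x+y)\bigl(T_1(x)-x+T_2(y)-y\bigr).
\]
The function $\Psi$ is not convex on $I$. However, $\Psi'$ is even and nondecreasing on $(0,1)$. So, for $b\ge0$, the sum $\Psi(b+h)+\Psi(b-h)$ is nondecreasing in $h\ge0$. As $T_1+T_2>0$, we obtain
\[
\Psi(T_1)+\Psi(T_2)\ge2\Psi\Bigl(\frac{T_1+T_2}2\Bigr)\ge2\Psi(x)+\Psi'(x)(T_1+T_2-2x).
\]
Hence the second line changes by at least
\[
\sum_{i}\int g_0\Theta'\,(T_i-x)=\sum_i\int\Pi\,(T_i'-1),
\]
where we used $\Pi(0)=\Pi(1)=0$.

Adding these estimates, we find
\[
S(g)-S(g_0)\ge\sum_{i=1,2}\int_0^1\Bigl(A\,(\varphi_{2s-1}-\varphi_\mu)(T_i')+\Pi\,(\varphi_1-\varphi_\mu)(T_i')\Bigr).
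\]
The right-hand side is nonnegative by \eqref{order}. If it vanishes, then $T_i'\equiv1$, because $\Pi>0$. Since $T_i(x)\to1$ as $x\to1$, this gives $T_i=\mathrm{id}$ and $g=g_0$.
\end{proof}

\begin{Thm}\label{low}
If $p\le p_s$, the least energy nodal solutions of \eqref{P} are $\pm u_0$.
\end{Thm}

\begin{proof}
Let $u$ be a least energy nodal solution satisfying \eqref{shape}. Choose $t^\pm>0$ so that, for $v:=t^+u^++t^-u^-$, the function $f(v)$ has the masses required in Proposition~\ref{calib}. By \eqref{dual},
\[
c=\E(u)\ge\E(v)\ge S(f(v))\ge S(g_0)=\E(u_0)\ge c .
\]
Equality in the first inequality gives $v=u$, and equality in the third gives $v=u_0$.
\end{proof}

Since $u_0$ was an arbitrary odd solution positive on $(0,1)$, there is only one such solution when $p\le p_s$. This is Theorem~\ref{branch}(iii).

\section{Symmetry for large exponents: counting nodal domains}\label{s:nodal}

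\begin{Thm}\label{high}
If $3\le p<2^*_s$, every least energy nodal solution of \eqref{P} is odd.
\end{Thm}

\begin{proof}
Let $u$ be a least energy nodal solution satisfying \eqref{shape}, and suppose that the even function $w:=u+u^*$ is not zero. By Proposition~\ref{poho}(i), $\psi_w(1)=\psi_u(1)+\psi_u(-1)=0$. As $w$ is the difference of the solutions $u$ and $-u^*$,
\[
\Ds w=Vw\ \text{ in } I,\qquad V:=\int_0^1f'\bigl(\tau u-(1-\tau)u^*\bigr)\dd\tau .
\]
The potential $V$ is even. Since $u>u^*$ on $(0,1)$,
\begin{equation}\label{sign}
|u|-|u^*|\ \text{ has the same sign as $w$ on }(0,1).
\end{equation}
It follows that
\begin{equation}\label{V1}
V(x)<f'(u(x))\quad\text{whenever } x\,w(x)>0 .
\end{equation}
Moreover, $f'$ is convex because $p\ge3$, so
\begin{equation}\label{V2}
V\le\tfrac12\bigl(f'(u)+f'(u^*)\bigr).
\end{equation}

\emph{Step 1: $W$ has at most two cells.}
To each cell $O$ we attach a nodal domain $\widehat O$. If $O$ meets the axis, let $\widehat O:=O\cup O^*$. Otherwise, let $\widehat O:=O$ if $W>0$ on $O$, and $\widehat O:=O^*$ if $W<0$ on $O$. Let $Z:=W1_{\widehat O}$, with trace $\zeta$. We apply \eqref{nodalid}, together with \eqref{V2} in the first case and \eqref{V1} in the other two. This gives
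\begin{equation}\label{neg}
Q_u(\zeta)\le\D(Z)-\int_If'(u)\zeta^2\le0 .
\end{equation}

Suppose that there are three distinct cells. The corresponding domains $\widehat O$ are disjoint, so \eqref{neg} holds on the span of the three functions $Z$. Their traces are linearly independent. By Lemma~\ref{index}, this span contains some $Z\neq0$ whose trace $\zeta$ is orthogonal to the negative eigenspaces of $Q_u$ in $H$. Then $Q_u(\zeta)\ge0$, so equality holds in \eqref{neg}. Consequently, $\zeta$ solves \eqref{lin} and $Z$ is its extension. Being analytic, $Z$ is a nonzero multiple of $W$. Thus $w$ solves \eqref{lin}, and $V=f'(u)$ wherever $w\ne0$. As $w$ is even, this contradicts \eqref{V1}.

Proposition~\ref{key} now applies to $w$. Replacing $u$ by $-u^*$ preserves \eqref{shape}, with $-z$ in place of $z$, and changes $w$ into $-w$. So we may assume that \eqref{pattern} and \eqref{moment} hold.

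\emph{Step 2: the left half carries more mass.}
Let $h:=|u|^p-|u^*|^p$. By Proposition~\ref{poho}(i), $\int_0^1xh=0$. By \eqref{sign} and \eqref{pattern},
\[
a\int_0^1h=\int_0^1(a-x)h<0 .
\]
In other words,
\begin{equation}\label{heavy}
2\int_0^1|u|^p<|u|_p^p .
\end{equation}

\emph{Step 3: an odd competitor.}
By \eqref{moment},
\[
U(0,t)=\int_0^1w(y)P(y,t)\dd y<0\qquad\text{for all } t>0 .
\]
Hence $\{U>0\}\cap\{x>0\}$ is a union of nodal domains of $U$. Let $Z:=U^+1_{\{x>0\}}$ and $M:=\int_0^1(u^+)^p>0$. By \eqref{nodalid}, $\D(Z)=M$. The trace $v$ of $Z-Z^*$ is odd, and $\|v\|^2\le2M=|v|_p^p$. Choose $\lambda\in(0,1]$ with $\|\lambda v\|^2=|\lambda v|_p^p$. Since $v$ is odd, $\lambda v\in\M$. Using \eqref{heavy}, we get
\[
c\le\E(\lambda v)\le\Bigl(\frac12-\frac1p\Bigr)2M<\Bigl(\frac12-\frac1p\Bigr)|u|_p^p=c .
\]
This contradiction shows that $w=0$.
\end{proof}

\section{Uniqueness and nondegeneracy of the odd ground state}

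In this section, $s\in(0,1)$ and $p\in(2,2^*_s)$ are arbitrary.

\begin{Prop}\label{unique}
There is exactly one odd ground state $u_p$ that is positive on $(0,1)$. The map $p\mapsto u_p$ is continuous with values in $H\cap C(\overline I)$.
\end{Prop}

\begin{proof}
Let $u$ and $v$ be two of them, and suppose that $w:=u-v\ne0$. They have the same $L^p$ norm. By Proposition~\ref{poho}(i) and (iii),
\[
\psi_w(1)=0,\qquad \cR(u+v,w)=\cR(u,u)-\cR(v,v)=0 .
\]
We have $\Ds w=Vw$ with $V:=\int_0^1f'(v+\tau w)\dd\tau$. On $(0,1)$, $V<f'(u)$ where $w>0$, and $V<f'(v)$ where $w<0$.

Suppose that $W$ has two positive cells $O_1,O_2$. By \eqref{nodalid}, $Q_u$ is then negative definite on the span of the traces of $W1_{O_j\cup O_j^*}$. This contradicts \eqref{oddindex}. Two negative cells are excluded in the same way, using $Q_v$. So Proposition~\ref{key} applies, with
\[
\rho(y):=\int_0^1(u+v)(x)\,|k'(x+y)|\dd x\le Cy^{-2s}.
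\]
It gives $\cR(u+v,w)\ne0$, a contradiction.

Let $p_n\to p\in(2,2^*_s)$. The norms $\|u_{p_n}\|$ are bounded and bounded away from zero. The subcritical bootstrap then bounds $u_{p_n}$ in $C^s(\R)$. So every subsequence has a further subsequence that converges, uniformly and in $H$, to a nontrivial odd solution which is nonnegative on $(0,1)$. This limit minimizes $\|v\|^2/|v|_p^2$ among odd functions, hence it is $u_p$.
\end{proof}

\begin{Prop}\label{nondeg}
The solution $u_p$ is nondegenerate and has Morse index two.
\end{Prop}

\begin{proof}
Write $u=u_p$. Even and odd functions are orthogonal for $Q_u$, so the two classes can be treated separately.

\emph{Claim: if $Q_u$ has index at most one on one of these classes, then \eqref{lin} has no solution $w\ne0$ in that class.}

Let $w$ be such a solution. Suppose that $W$ has at least three cells, and pick two of them, $O_1$ and $O_2$. By \eqref{nodalid}, every nonzero combination $Z$ of the functions $W1_{O_j\cup O_j^*}$ satisfies $\D(Z)=\int f'(u)\zeta^2$, where $\zeta$ is its trace. As $Z$ vanishes on an open set, it is not the extension of $\zeta$. Hence $Q_u(\zeta)<0$, which contradicts the bound on the index.

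So there are at most two cells. Also $\psi_w(1)=0$, by Proposition~\ref{poho}(ii). By Proposition~\ref{key}, we may assume \eqref{pattern} and \eqref{moment}.

If $w$ is odd, \eqref{moment} gives $\cR(u,w)<0$, which contradicts Proposition~\ref{poho}(iii). If $w$ is even, then $\int_0^1xf(u)w=0$ by Proposition~\ref{poho}(ii). So \eqref{pattern} yields
\[
a\int_0^1f(u)w=\int_0^1(a-x)f(u)w<0 .
\]
By \eqref{moment}, the double integral in Proposition~\ref{poho}(iv) is negative too. This contradicts that identity and proves the claim.

By \eqref{oddindex} and the claim, $Q_u$ has index one and trivial kernel on odd functions. For even functions, let $\Lambda_1(p)\le\Lambda_2(p)$ be the first two eigenvalues of
\[
\Ds\phi=\Lambda f'(u_p)\phi,\qquad\phi\in H\text{ even}.
\]
They are continuous in $p$ by Proposition~\ref{unique}. We have $\Lambda_1(p)<1$, since $Q_u(|u|)<0$. The claim shows that $\Lambda_2(p)\ne1$ for every $p$.

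If $p\le p_s$, then $u_p$ is a least energy nodal solution by Theorem~\ref{low}. Lemma~\ref{index} and \eqref{oddindex} then give $\Lambda_2(p)\ge1$. By continuity, $\Lambda_2>1$ on the whole interval $(2,2^*_s)$. Thus $Q_u$ has index one and trivial kernel on even functions as well.
\end{proof}

Propositions~\ref{unique} and~\ref{nondeg} give Theorem~\ref{branch}(ii), which completes the proof of that theorem. If $p\le p_s$ or $p\ge3$, every least energy nodal solution is odd by Theorem~\ref{low} or Theorem~\ref{high}. It is then an odd ground state, so it equals $\pm u_p$. This proves Theorem~\ref{main}.

\end{document}
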